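\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Diff}{Diff}

\begin{document}
\title[Isolated critical points]{On removing isolated critical points in small codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Andrica and Funar on smooth maps of codimension at most three with finitely many critical points. It uses no classification of singularities, and wild critical points need no separate treatment.
\end{abstract}

\subjclass{57R45, 58K05, 57R60, 57R70}
\maketitle

\section{Introduction}

Let $M^m$ and $N^n$ be compact connected orientable smooth manifolds, with $m\geq n\geq 2$. We write $\varphi(M,N)$ for the least number of critical points of a smooth map $f:M\to N$. Boundaries are allowed, in which case we require that $f^{-1}(\partial N)=\partial M$ and that no critical point lie on $\partial M$. By Ehresmann's theorem, $\varphi(M,N)=0$ exactly when $M$ \emph{fibers over} $N$, that is, when it is a smooth bundle over $N$ with closed, possibly disconnected, fiber.

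Our purpose is to give a simpler proof of the main result of Andrica and Funar \cite{AF}:

\begin{theorem}\label{main}
Let $0\leq m-n\leq 3$ and
\[(m,n)\notin\{(2,2),(4,2),(4,3),(5,2),(6,3),(8,5)\},\]
and suppose that $\varphi(M,N)$ is finite. Then $\varphi(M,N)\leq 1$, with equality if and only if both of the following hold:
\begin{enumerate}
\item $M$ is diffeomorphic to $\widehat N\sharp\Sigma$, for some $m$-manifold $\widehat N$ fibering over $N$ and some exotic sphere $\Sigma$;
\item $M$ itself admits no fibration over $N$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Propositions \ref{remove} and \ref{one} we have $M\cong\widehat N\sharp\Sigma$, where $\widehat N$ fibers over $N$ and $\Sigma$ is homeomorphic to $S^m$, and there is a smooth homeomorphism $M\to\widehat N$ which is a diffeomorphism away from one interior point. Composing it with the fibration gives $\varphi(M,N)\leq 1$. Equality is therefore equivalent to (2). If (2) holds then $M\not\cong\widehat N$, so $\Sigma$ is exotic and (1) holds too.
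\end{proof}

\begin{remark}
\begin{enumerate}
\item The original statement also leaves out the pair $(5,3)$, which is included in \cite{F1} and costs nothing here. For $m-n=3$ it assumes the Poincar\'e conjecture, since proved by Perelman (see \cite{MT}). We invoke this only in Lemma \ref{ball}.

\item The argument in \cite{AF} passes to polynomial singularities, applies their classification by Church and Lamotke \cite{CL}, recognizes disks by Smale's results on the generalized Poincar\'e conjecture, and gathers the critical points in one cylinder. For $m-n\leq 2$ the local part is also supplied by the structure theorems of Church and Timourian \cite{CT}. For $m-n=3$, later accounts (\cite{F1,FP}) attribute the result to \cite{AF} only for \emph{cone-like} critical points, near which the singular fiber is a cone over a manifold. Other, \emph{wild}, critical points do exist. Funar \cite{F1} treated them by combining King's classification of germs \cite{Ki}, the homotopy type of homeomorphism groups in low dimensions, and decomposition theory.

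\item The paper \cite{F1} is the closest to this one, and from it comes the idea of trivializing the local fibration by Theorem \ref{diff} below. That theorem, needed only for $m-n\in\{2,3\}$, and the Poincar\'e conjecture are the only deep results we quote. Polynomial models, local classification theorems, decomposition theory, the $h$-cobordism theorem and the gathering of critical points are all dispensed with.

\item The saving comes from never identifying the singular fiber or a neighborhood of it. We replace a neighborhood of the critical point by a product, inside a ball $B$, and only afterwards ask what has become of $B$. The new map is locally a trivial bundle over a disk, and over part of that disk nothing was changed. Hence the modified ball embeds in $\R^m$, and Mazur's swindle does the rest. This observation (Section 4) and the argument for Lemma \ref{irr} are the parts which I have not found elsewhere.
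\end{enumerate}
\end{remark}

Sections 2 and 3 are local, and Sections 4 and 5 are global. Throughout, $k=m-n$, the pair $(m,n)$ is as in Theorem \ref{main}, and $\cong$ between manifolds means diffeomorphism.

\section{Neighborhoods of an isolated critical point}

In this section and the next, $f:(\R^m,p)\to(\R^n,0)$ is a smooth map which is a submersion away from $p$, and $D\subset\R^n$ is a closed round disk centered at $0$. We use a version of the adapted neighborhoods of \cite{Ki,F1}.

A \emph{box} over $D$ is a compact connected $m$-dimensional submanifold with corners $Z\subset f^{-1}(D)$, with $p\in\Int Z$, whose boundary consists of two faces meeting along their common boundary. One face is $E=Z\cap f^{-1}(\partial D)$. The other face $V$ may be empty, and $f|_V:V\to D$ is required to be a submersion. Put $X=Z\cap f^{-1}(0)$. Boxes have the following properties.

\begin{enumerate}
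\item[(a)] By Ehresmann's theorem, $f:Z-X\to D-\{0\}$ is a bundle. Its fiber $F$, the \emph{fiber of the box}, is a compact orientable $k$-manifold. Thus $Z-X\cong E\times(0,1]$, with second coordinate proportional to $|f|$.

\item[(b)] Likewise $V\to D$ is a trivial bundle, and $V$ has a collar $C\times D\subset Z-\{p\}$ on which $f$ is the projection. Here $C$ is a collar of $\partial F$ in $F$.

\item[(c)] The set $X-\{p\}$ is a submanifold of codimension $n$. So $Z-X$ is dense in $Z$, and the pair $(Z,Z-X)$ is $(n-1)$-connected by general position. In particular $E$ is connected, and so is $F$ if $n\geq 3$. It follows from (a) that $Z\cap f^{-1}(D')$ is connected for each smaller concentric disk $D'$. Hence we may shrink $D$ and still have a box.

\item[(d)] If $V\neq\emptyset$, every component of $F$ has non-empty boundary. Indeed, the components of fibers of $E\to\partial D$ which meet $V$ fill a non-empty open and closed subset of $E$.
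\end{enumerate}

\begin{proposition}\label{box}
Every neighborhood of $p$ contains a box. If $k\geq 1$, it contains one with $V\neq\emptyset$.
\end{proposition}

\begin{proof}
By Sard's theorem there are arbitrarily small round balls $B$ centered at $p$ with $\partial B$ transverse to the manifold $f^{-1}(0)-\{p\}$. Then $0$ is a regular value of $f|_{\partial B}$, and by compactness so is every point of a small disk $D$. The component $Z$ of $p$ in $B\cap f^{-1}(D)$ is a box.

Let $k\geq 1$. The next lemma is a known fact (compare \cite{Ti}), whose proof is short in our dimensions.

\begin{lemma}\label{point}
The set $X$ contains a point other than $p$.
\end{lemma}

\begin{proof}
Suppose that $X=\{p\}$. Then $V=\emptyset$ by (b), so $F$ is closed. The boxes obtained by shrinking $D$ form a basis of neighborhoods of $p$. Choose one of them, $Z'$, and a round ball $B'$ centered at $p$, with $Z'\subset B'\subset Z\subset B$. After deleting $p$, the inclusions $Z'\subset Z$ and $B'\subset B$ are homotopy equivalences. So $B'-\{p\}\to Z-\{p\}$ is both surjective and injective on homotopy groups, and $\pi_i(E)=0$ for $i\leq m-2$. The exact sequence of the bundle $E\to S^{n-1}$ gives
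\[\pi_i(F)\cong\pi_{i+1}(S^{n-1})\qquad(0\leq i\leq m-3).\]

If $n=2$, the compact manifold $F$ has infinitely many components. If $n=3$, then $m=5$ and $F$ is a closed surface with fundamental group $\mathbb Z$. Both are impossible. If $n\geq 4$, then $F$ is a closed simply connected manifold of dimension at most $3$, hence a homotopy $k$-sphere with $k\in\{2,3\}$. Its first non-zero homotopy group is in degree $n-2$, so $k=n-2$. As $(8,5)$ is excluded, $(m,n)=(6,4)$. Taking $i=3$ now gives $\mathbb Z=\pi_3(S^2)\cong\pi_4(S^3)=\mathbb Z/2$, a contradiction.
\end{proof}

If $V\neq\emptyset$ we are done. Otherwise pick $x\in X-\{p\}$, necessarily in $\Int Z$, and coordinates around $x$ in which $f$ is the projection $\R^k\times\R^n\to\R^n$. After shrinking $D$, these coordinates provide a small tube $D^k\times D\subset Z-\{p\}$. Delete $(\Int D^k)\times D$ from $Z$ and keep the component of $p$. This is a box, and it meets $\partial D^k\times D$ because $Z$ was connected.
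\end{proof}

\section{Triviality of the local fibration}

Call a box $Z$ \emph{trivial} if there is a diffeomorphism $\tau$ from a neighborhood of $\partial(F\times D)$ in $F\times D$ onto a neighborhood of $\partial Z$ in $Z$, such that $f\circ\tau$ is the projection to $D$. Nothing is asked of $Z$ near $p$.

Let $\Diff(F,\partial F)$ be the group of diffeomorphisms of $F$ fixing $\partial F$ pointwise. Recall that a $3$-manifold is \emph{irreducible} if every smoothly embedded $2$-sphere in its interior bounds a ball. We quote the following classical result.

\begin{theorem}\label{diff}
Let $F$ be a compact connected orientable manifold with non-empty boundary, which is either a surface or an irreducible $3$-manifold. Then $\pi_i\Diff(F,\partial F)=0$ for all $i\geq 1$.
\end{theorem}

For surfaces this is due to Smale \cite{Sm} and Earle and Schatz \cite{ES}; see also \cite{Gr}. For $3$-manifolds it is due to Hatcher \cite{H1,H2} and Ivanov \cite{Iv}, and it appears in this form in \cite[Theorem 2]{H3}. Already when $F$ is a disk, it is what allows the two boundary trivializations in \cite[Section 5]{AF} to be matched.

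\begin{proposition}\label{trivial}
Every neighborhood of $p$ contains a trivial box.
\end{proposition}

\begin{proof}
We start with two lemmas which are needed only for $k=3$. The first one is standard, as is its proof.

\begin{lemma}\label{ball}
Let $F$ be a connected orientable $3$-manifold with non-empty boundary. An embedded $2$-sphere $S\subset\Int F$ which is null-homotopic in $F$ bounds a ball in $F$.
\end{lemma}

\begin{proof}
Each lift of $S$ to the universal cover $\widetilde F$ is null-homologous. So it bounds a compact region in $\Int\widetilde F$, which is unique since $\partial\widetilde F\neq\emptyset$. This region is simply connected by van Kampen's theorem, hence a ball by the Poincar\'e conjecture. The deck group permutes these balls freely and transitively. Two of them are either disjoint or nested, since their boundaries are disjoint and both miss $\partial\widetilde F$. They cannot be nested, since each contains the same finite number of lifts of $S$. So each of them projects injectively to $F$.
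\end{proof}

\begin{lemma}\label{irr}
If $k=3$, every neighborhood of $p$ contains a box whose fiber is irreducible and has non-empty boundary.
\end{lemma}

\begin{proof}
Here $n\geq 4$. In the given neighborhood choose successively a box $Z_1$ with $V_1\neq\emptyset$, a ball $B\subset\Int Z_1$ centered at $p$, and a box $Z_2\subset\Int B$, over a disk $D$. Let $F_2\subset\Int F_1$ be the fibers of the two boxes over a point of $\partial D$. Both are connected, by (c).

The inclusion $F_1\subset Z_1-X_1$ is injective on $\pi_2$, because the bundle in (a) has a section, lying in $V_1$. The inclusion $Z_1-X_1\subset Z_1$ is injective on $\pi_2$ by (c). (This reasoning goes back to \cite[Lemma 11.4]{M2}.) Since $F_2\subset B\subset Z_1$, every $2$-sphere in $F_2$ is null-homotopic in $Z_1$, and hence in $F_1$. By Lemma \ref{ball}, the manifold $G=F_2$ has the property
\begin{equation}\label{star}
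\text{every embedded $2$-sphere in $\Int G$ bounds a ball in $F_1$.}
\end{equation}

Put $W=F_1-\Int F_2$. Consider the finitely many submanifolds $G\subset\Int F_1$ obtained by adding components of $W$ to $F_2$, and choose a maximal one satisfying \eqref{star}. Its boundary is non-empty, since $F_1$ is connected and $G\neq F_1$.

We claim that $G$ is irreducible. Let $S\subset\Int G$ be a sphere and let $\Delta\subset\Int F_1$ be a ball which it bounds. Each component of $F_1-\Int G$ misses $S$, so it lies in $\Delta$ or is disjoint from $\Delta$. Hence $G'=G\cup\Delta$ is again one of our submanifolds, and $\Delta\subset\Int G'$. Any sphere in $\Int G'$ misses some interior point of $\Delta$. Pushing radially away from that point, we move the sphere off $\Delta$, and so into $\Int G$, by an ambient isotopy. Thus $G'$ satisfies \eqref{star}. By maximality $\Delta\subset G$, which proves the claim.

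Finally, the closure of $(Z_1\cap f^{-1}(D))-Z_2$ contains no critical point, so by Ehresmann's theorem it is a product $W\times D$ over $D$. Add to $Z_2$ the pieces $W'\times D$, where $W'$ runs over the components of $W$ contained in $G$. The result is a box with fiber $G$.
\end{proof}

We can now prove the proposition. If $k=0$, then $V=\emptyset$ and $n\geq 3$. The covering $Z-X\to D-\{0\}$ has a simply connected base, so every box is trivial.

If $k\geq 1$, take a box with $V\neq\emptyset$, and with irreducible fiber if $k=3$. Then
\[\pi_{n-2}\Diff(F,\partial F)=0.\]
Indeed, for $k=1$ the fiber is a union of arcs by (d), and the group is contractible by linear interpolation. For $k\in\{2,3\}$ we have $n\geq 3$, so $F$ is connected and Theorem \ref{diff} applies.

By (b), the bundle $Z-X\to D-\{0\}$ contains the product $C\times(D-\{0\})$. Its structure group therefore reduces to the group of diffeomorphisms of $F$ fixing $C$ pointwise. This group has the same homotopy groups as $\Diff(F,\partial F)$, the space of collars being contractible. The base is homotopy equivalent to $S^{n-1}$, and the clutching map, defined on $S^{n-2}$, is null-homotopic. So there is a smooth trivialization $F\times(D-\{0\})\to Z-X$ which agrees with the collar on $C\times(D-\{0\})$. This trivialization and the collar $C\times D$ together define $\tau$.
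\end{proof}

\begin{remark}
The exclusion of $(4,3)$ and $(8,5)$ was used in Lemma \ref{point}, and that of $(5,2)$ and $(6,3)$ in Lemma \ref{irr}. The exclusion of $(2,2)$ and $(4,2)$ was used in the last step, where the bundle could have monodromy. The remaining arguments need only the conclusion of Proposition \ref{trivial}.
\end{remark}

\section{Removing the critical points}

Connected sums are taken between oriented connected manifolds. By the disk theorem \cite{Pa} they are well defined, commutative and associative. A closed manifold $\Sigma^m$ is \emph{invertible} if $\Sigma\sharp\Sigma'\cong S^m$ for some $\Sigma'$. Connected sums of invertible manifolds are invertible.

Cutting out a neighborhood of a critical point and gluing in a product is the method of \cite[Section 5]{AF} and \cite{F2}. There both pieces are first shown to be disks. We need no such information.

\begin{proposition}\label{remove}
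If $f:M\to N$ has finitely many critical points, then $M\cong\widehat N\sharp\Sigma$, where $\widehat N$ fibers over $N$ and $\Sigma$ is invertible.
\end{proposition}

\begin{proof}
Take disjoint charts $\R^m\subset\Int M$ around the critical points, each mapped by $f$ into a chart $\R^n\subset\Int N$. Work in one of them, with critical point $p$. Choose successively a box $Z_0$ over $D_0$, a ball $B$ centered at $p$, and a trivial box $Z$ over $D$ with fiber $F$, so that
\[Z\subset\Int B\subset B\subset\Int Z_0.\]
Then $D\subset\Int D_0$. Remove $\Int Z$ from $M$ and glue in $F\times D$ by means of $\tau$. Let $\widehat M$, $\widehat Z_0$ and $\widehat B$ be the results of this operation on $M$, $Z_0$ and $B$. Since $\tau$ identifies a neighborhood of the seam with a neighborhood of $\partial Z$ in $M$, the manifold $\widehat M$ is smooth. For the same reason, $f$ and the projection $F\times D\to D$ combine to a smooth map $\widehat f:\widehat M\to N$, which has no critical point in $\widehat Z_0$.

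\begin{lemma}\label{embed}
The manifold $\widehat B$ embeds smoothly in $\R^m$.
\end{lemma}

\begin{proof}
The map $\widehat f:\widehat Z_0\to D_0$ is a proper submersion, and so is its restriction to the face $V_0$. It is therefore a trivial bundle. In particular, $\widehat Z_0$ is diffeomorphic to the part of it lying over any closed round disk $D'\subset\Int D_0$, whatever the center of $D'$. Choose $D'$ disjoint from $D$. Nothing was changed over $D'$, so
\[\widehat B\subset\widehat Z_0\cong\widehat Z_0\cap\widehat f^{-1}(D')=Z_0\cap f^{-1}(D')\subset\R^m.\qedhere\]
\end{proof}

The boundary of the compact manifold $\widehat B$ is $\partial B=S^{m-1}$. By the lemma, $\widehat B$ is one of the two sides of a smoothly embedded sphere in $S^m=\R^m\cup\{\infty\}$. Cap off $\widehat B$ and the other side with balls, using for both this parametrization of their common boundary. We obtain closed connected manifolds $\Sigma_p$ and $\Sigma_p'$ which, suitably oriented, satisfy
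\[\widehat M\cong M\sharp\Sigma_p,\qquad\Sigma_p\sharp\Sigma_p'\cong S^m.\]

Perform this operation at all the critical points $p_1,\dots,p_r$. The resulting manifold $\widehat N\cong M\sharp\Sigma_{p_1}\sharp\cdots\sharp\Sigma_{p_r}$ maps to $N$ without critical points, so it fibers over $N$. The manifold $\Sigma=\Sigma'_{p_1}\sharp\cdots\sharp\Sigma'_{p_r}$ is invertible, and $\widehat N\sharp\Sigma\cong M$.
\end{proof}

\section{Maps with one critical point}

What remains is classical. It consists of Mazur's swindle (\cite{Ma}, see also \cite{M1}) and a flattening at one point. A Schoenflies theorem of this kind is used in \cite[Section 3]{AF} for $m=n=4$. Here it serves in every dimension.

\begin{proposition}\label{one}
Let $\Sigma^m$ be invertible and let $Q^m$ be compact, connected and oriented. Then $\Sigma$ is homeomorphic to $S^m$, and there is a smooth homeomorphism $Q\sharp\Sigma\to Q$ which is a diffeomorphism away from one interior point.
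\end{proposition}

\begin{proof}
Let $\Sigma\sharp\Sigma'\cong S^m$. By the disk theorem, summing a ball with both $\Sigma$ and $\Sigma'$ does not change it, up to a diffeomorphism which is the identity near the boundary. Form $\Omega$ from $\R^m$ by summing with $\Sigma,\Sigma',\Sigma,\Sigma',\dots$ at the points $1,2,3,4,\dots$ of a coordinate axis. Enclosing the pairs $\{1,2\},\{3,4\},\dots$ in disjoint balls shows that $\Omega\cong\R^m$. Enclosing instead $\{2,3\},\{4,5\},\dots$ shows that $\Omega\cong\R^m\sharp\Sigma\cong\Sigma-\{x\}$, for a point $x\in\Sigma$.

Thus $\Sigma-\{x\}\cong\R^m$, and $\Sigma$ is homeomorphic to $S^m$. Moreover
\[(Q\sharp\Sigma)-\{x\}\cong Q\sharp\R^m\cong Q-\{y\},\]
for an interior point $y$ of $Q$. Passing to one-point compactifications, we get a homeomorphism $h:Q\sharp\Sigma\to Q$ with $h(x)=y$ which is a diffeomorphism away from $x$.

It remains to make $h$ smooth at $x$. Fix a chart $\R^m\subset Q$ centered at $y$, and a closed coordinate ball $K$ around $x$ which $h$ maps into this chart. For $j\geq 1$ let $\rho_j:[0,\infty)\to[0,1]$ be smooth and non-decreasing, equal to $0$ on $[0,2^{-j-1}]$ and to $1$ on $[2^{-j},\infty)$. The map $h_j=\rho_j(|h|)\,h$ is smooth on $K$, because it vanishes near $x$. Choose $0<c_j\leq 2^{-j}$ with $c_j\|h_j\|_{C^j(K)}\leq 2^{-j}$, and put
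\[c=\sum_j c_j,\qquad\rho=\frac1c\sum_j c_j\rho_j,\qquad\theta(z)=\rho(|z|)\,z.\]
On $(0,\infty)$ the function $\rho$ is smooth, positive and non-decreasing, so $t\rho(t)$ has positive derivative there. Also $\rho=1$ on $[1/2,\infty)$. Hence $\theta$ extends by the identity to a homeomorphism of $Q$ which is a diffeomorphism away from $y$. On $K$ we have $\theta\circ h=c^{-1}\sum_j c_jh_j$, and this series converges in every $C^r$ norm. So $\theta\circ h$ is the required map.
\end{proof}

\end{document}
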